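# ζ-Expressions Fall into Line: Classifying the Problems Defined by Fixpoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pradic and Price showed that many benchmark Weihrauch problems are the answerable parts of ζ-expressions. They asked whether such problems can be compared algorithmically, and conjectured that Ramsey's theorem for pairs is not among them.

We classify all closed ζ-expressions up to equivalence over Turing ideals. They form a chain of order type ω, which starts with the Weihrauch analogues of the Big Five and continues through the levels of parity determinacy. The position of an expression in this chain is computable. Outside the cone above $\Pi^1_1$-comprehension, we also compute the exact degree of an expression under computable reducibility and the exact Weihrauch degree of its parallelization. It follows that no $\mathsf{RT}^n_k$ with $n,k\ge2$ is expressible. In contrast, Weihrauch reducibility between regular languages of game trees is $\Pi^1_2$-complete.

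## 1 Introduction

### 1.1 Problems, fixpoints and reductions

A problem consists of questions, each with a set of answers. Pradic and Price [15] describe problems by *ζ-expressions*:
$$E,E'\ ::=\ X\mid \mu X.E\mid \nu X.E\mid \zeta X.E\mid E+E'\mid E\times E'\mid E\otimes E'.$$
They abbreviate $\mathbf I=\zeta X.X$, $1=\nu X.X$, $\widehat E=\zeta X.E\otimes X$ and $\widetilde E=\nu X.E\times X$.

A closed expression $E$ denotes a set of game trees. Its *answerable part*, written $P_E$ here, asks for a winning strategy for the player Even in one of these trees, under the promise that she has one. König's lemma, the limit operator, closed choice and parity determinacy all arise in this way. There are three standard ways to compare such problems [2, 8].

**Uniformly.** Weihrauch reducibility $P\le Q$ means that $P$ can be solved by an algorithm making one call to $Q$. Countably many parallel calls are allowed by replacing $Q$ with its parallelization $\widehat Q$.

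**Non-uniformly.** Computable reducibility $P\le_c Q$ means that every $P$-question $x$ computes a $Q$-question, each of whose answers computes, together with $x$, an answer to $x$.

**Over Turing ideals.** An ideal is *closed under* $P$ if every question in it has an answer in it. We write $P\le_\omega Q$ if every ideal closed under $Q$ is closed under $P$. This is the counterpart of implication in reverse mathematics. Questions and answers are always understood in the real world, and are not reinterpreted inside the ideal.

Each of these relations implies the next.

### 1.2 What can be expressed

Our main result (Theorem 13) is that every $P_E$ is ω-equivalent to exactly one problem in the chain
$$\mathsf{id}<\mathsf{WKL}<\lim<\mathsf{UC}_{\mathbb N^{\mathbb N}}<\mathsf C_{\mathbb N^{\mathbb N}}<\Pi^1_1\text{-}\mathsf{CA}<\mathsf B_1<\mathsf O_2<\mathsf E_2<\mathsf B_2<\mathsf O_3<\mathsf E_3<\cdots\tag{1}$$
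and that we can compute which one. Hence $P_E\le_\omega P_F$ is decidable.

Here $\mathsf O_k$ and $\mathsf E_k$ ask for winning strategies in parity games with $k$ priorities, the greatest being odd and even respectively. The problem $\mathsf B_k$ allows finitely many switches between these two kinds of game along each play. Every position in (1) is occupied, as Figure 1 shows.

| Problem | Ideals closed under it | Expression |
|---|---|---|
| $\mathsf{id}$ | all | $\mathbf I$ |
| $\mathsf{WKL}$ | Scott sets | $\zeta X.\,1+X\times X$ |
| $\lim$ | closed under jump | parallelization of $(\nu X.X+\mathbf I)\times(\zeta X.X+1)$ |
| $\mathsf{UC}_{\mathbb N^{\mathbb N}}$ | hyperarithmetically closed | $\mu X.\,\widehat{\widetilde X}+\mathbf I+1$ |
| $\mathsf C_{\mathbb N^{\mathbb N}}$ | β-models | $\zeta X.\,\widetilde{X+1}$ |
| $\Pi^1_1\text{-}\mathsf{CA}$ | closed under hyperjump | parallelization of $(\nu X.\widehat{X+\mathbf I})\times(\zeta X.\widetilde{X+1})$ |
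| $\mathsf B_k,\mathsf O_{k+1},\mathsf E_{k+1}$ | see Lemma 1 | see Section 4.3 |

*Figure 1. The possible strengths of a ζ-expression. The first six expressions are from [15].*

The finer reducibilities give a longer chain, which we call the *backbone*:
$$\mathsf{id}<\mathsf{WKL}<\lim<\mathsf{WKL}'<{\lim}'<\mathsf{WKL}''<\cdots<\mathsf{UC}_{\mathbb N^{\mathbb N}}<\mathsf C_{\mathbb N^{\mathbb N}}.\tag{2}$$
Suppose that $P_E$ has at least one question. Unless $\widehat{P_E}$ lies above $\Pi^1_1\text{-}\mathsf{CA}$, it is Weihrauch equivalent to a member of (2) (Theorem 9). Unless $P_E$ lies above $\Pi^1_1\text{-}\mathsf{CA}$, some member $D$ of (2) satisfies $D\le P_E\le_c D$ (Theorem 11).

So an expressible problem either has computable answers relative to its questions or is at least as hard as $\mathsf{WKL}$. This excludes cohesiveness and weak weak König's lemma, for example. The classification also proves the conjectures of [15] that $\mathsf{RT}^2_2$ and the well-foundedness test $\mathsf{WF}$ are not expressible (Corollary 12).

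The closing question of [15] asks whether Weihrauch reducibility is decidable, first for all regular languages of game trees and then for those given by ζ-expressions. We answer the first part negatively. The relation is $\Pi^1_2$-complete, already without free variables and with a fixed target (Theorem 14). In particular, it has no sound and complete effective proof system.

### 1.3 Related and further work

**Patterns in automata.** Reading complexity off the loops of an automaton is an established method. Niwiński and Walukiewicz [14] and Murlak [13] developed it for deterministic tree automata. The closest predecessor of our Section 3 is the solution of the index problems for game automata by Facchini, Murlak and Skrzypczak [6].

Without $\mu$, the trees won by Even form a language of the kind studied in [6]. Our forks adapt the replication, split and edelweiss patterns of these papers, and the elimination of trivial states and the use of contexts also come from there. We add two things. We handle the well-foundedness promise imposed by $\mu$, and we measure the cost of producing strategies rather than the cost of recognizing the winner.

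**Determinacy.** Individual strategy problems were classified in [10, 11, 15]. The definability theory behind the upper part of (1) is classical [3, 4, 12], and Lemma 1 collects consequences of it. One of these is that the problems $(\mathbf\Sigma^0_2)_k\text{-}\mathsf{FindWS}$ increase strictly, as conjectured in [15].

**Undecidability.** Our $\Pi^1_2$ lower bound uses the classical detection of invalid computations by a pushdown automaton. Finkel [7] obtained $\Pi^1_2$-completeness results for context-free ω-languages. Our additional ingredient is a counting argument which forces a Weihrauch reduction to be a graph homomorphism.

**What remains open.** We decide $\le_\omega$ for all closed expressions. We decide $P_E\le_cP_F$ and $\widehat{P_E}\le\widehat{P_F}$ unless both sides lie above $\Pi^1_1\text{-}\mathsf{CA}$. We do not settle the decidability of $P_E\le P_F$ in general, nor the case of ζ-expressions with free variables.

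### 1.4 Plan of the paper

Section 2 fixes the benchmarks and turns expressions into graphs. Section 3 bounds the complexity of a graph from below and from above in terms of its loops. Section 4 derives the classifications. Section 5 treats regular languages and can be read independently. The proof of Lemma 1 is in the appendix.

## 2 Background

### 2.1 Benchmark problems

For $n\ge1$, let $\mathsf U_n$ be the map $x\mapsto x^{(n-1)}$. The problem $\mathsf V_n$ takes $x$ and an index for an infinite binary tree computable from $x^{(n-1)}$. It returns $x^{(n-1)}$ and a path through the tree. It is equivalent to separating two disjoint $\Sigma^0_n(x)$ subsets of $\mathbb N$.

Put $\mathsf U_\infty=\mathsf{UC}_{\mathbb N^{\mathbb N}}$ and $\mathsf V_\infty=\mathsf C_{\mathbb N^{\mathbb N}}$. These ask for a path through a subtree of $\mathbb N^*$ which has, respectively, exactly one path and at least one. The problem $\Pi^1_1\text{-}\mathsf{CA}$ is $\widehat{\mathsf{WF}}$. The backbone is thus
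$$\mathsf U_1<\mathsf V_1<\mathsf U_2<\mathsf V_2<\cdots<\mathsf U_\infty<\mathsf V_\infty .$$

We use the following known facts [1, 2, 10, 17].

- The members of the backbone are parallelizable. They increase strictly and lie strictly below $\Pi^1_1\text{-}\mathsf{CA}$, even for $\le_c$.
- The first six members of (1) increase strictly for $\le_\omega$.
- $\mathsf U_\infty$ and $\mathsf V_\infty$ are closed under composition.
- $\mathsf U_\infty$ is equivalent to $\Delta^1_1$-comprehension, and to finding a winning strategy for a clopen or an open objective.
- $\mathsf V_\infty$ is equivalent to finding a winning strategy for a closed objective.

### 2.2 Parity games and Turing ideals

Games are played by Even and Odd on trees whose moves are natural numbers. Each leaf is won by a specified player, and an illegal move loses at once. We write $\pi$ for a player and $\bar\pi$ for the opponent.

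For $k\ge1$, a *$(\pi,k)$-game* is a parity game with priorities in a range of $k$ consecutive integers, the greatest of which favours $\pi$. A *$(\pi,0)$-game* is a single move of $\bar\pi$. A *$k$-balanced game* has its tree cut into *phases*, each an $(\mathrm{Even},k)$- or an $(\mathrm{Odd},k)$-game, so that no play meets infinitely many phases. The $0$-balanced games are the clopen ones.

The problems $\mathsf O_k$, $\mathsf E_k$ and $\mathsf B_k$ ask for a winning strategy for Even, given that she has one, in an $(\mathrm{Odd},k)$-game, an $(\mathrm{Even},k)$-game and a $k$-balanced game respectively. In the notation of [15], $\mathsf B_1$ is $\mathbf\Delta^0_2\text{-}\mathsf{FindWS}$ and $\mathsf O_{k+1}$ is $(\mathbf\Sigma^0_2)_k\text{-}\mathsf{FindWS}$.

Let $\Gamma_k(x)$ consist of the sets $\{n\mid\text{Even wins }G_n\}$, where $(G_n)$ is an $x$-computable sequence of $(\mathrm{Odd},k)$-games. Their complements are the sets given by $(\mathrm{Even},k)$-games. Write $\Delta_k(x)$ for the sets of both kinds, and $J_k(x)$ for the universal $\Gamma_k(x)$ set. Thus $\Gamma_1=\Pi^1_1$ and $J_1$ is the hyperjump.

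**Lemma 1.** *Let $\mathcal M$ be a Turing ideal and $k\ge1$.*

1. *$\mathcal M$ is closed under $\mathsf O_k$ if and only if $\Delta_k(x)\subseteq\mathcal M$ for all $x\in\mathcal M$.*
2. *If $\mathcal M$ is closed under $J_k$, it is closed under the restriction of $\mathsf B_k$ to any bounded number of phases.*
3. *$\mathcal M$ is closed under $\mathsf B_k$ if and only if it contains the winning regions of its $k$-balanced games.*
4. *For $k\ge2$, the following are equivalent: $\mathcal M$ is closed under $\mathsf E_k$; $\mathcal M$ is closed under $J_k$; for all $x\in\mathcal M$, any two disjoint $\Gamma_k(x)$ sets are separated by a set in $\mathcal M$.*

*Moreover, the chain (1) is strictly increasing for $\le_\omega$.*

### 2.3 ζ-expressions as graphs

**Definition 2.** A *ζ-graph* is a finite rooted directed multigraph with linearly ordered states, each coloured $\mu$, $\nu$ or $\zeta$. A state is one of the following:

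- a sink, won by one of the players;
- a $+$-state, with at least one outgoing edge;
- a $\times$-state, owned by Even, with two outgoing edges;
- a $\otimes$-state, owned by Odd, with two outgoing edges.

A *loop* is a non-empty strongly connected set of edges. Its *top* is its greatest state, and its colour is the colour of its top. Loops coloured $\zeta$ are *loops of Even*, and loops coloured $\nu$ are *loops of Odd*. The loop of an infinite path consists of the edges it uses infinitely often.

A *$q$-tree* is obtained by unfolding the graph from $q$, keeping one edge at each $+$-node and both edges at owned nodes, so that no branch has a loop coloured $\mu$. It is a game in which each player moves at the nodes they own. An infinite branch is won by the player to whom its loop belongs. The problem $P_q$ takes a $q$-tree won by Even and returns a winning strategy. We write $P$ for the problem at the root.

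A closed expression $E$ gives a ζ-graph as follows. Take its syntax tree, regard each binder as a unary $+$-state of its own colour, and redirect each variable to its binder. Order the states so that an expression is above its subexpressions. The top of every loop is then a binder. Up to a computable recoding, the description of denotations by game trees in [15, §5.1] says that $P_E$ is the problem $P$ of this graph. This is the only property of the container semantics that we use.

Call a graph *trim* if every state is reachable from the root and the following hold:

- every non-sink state $q$ has a computable $q$-tree won by Even and one won by Odd;
- no state owned by $\pi$ has a successor which is a sink won by $\pi$.

**Lemma 3.** *From a ζ-graph one can compute a trim ζ-graph with a Weihrauch equivalent problem.*

*Proof.* The existence of a $q$-tree is decided by a finite parity game. One player resolves the $+$-states and must avoid the colour $\mu$, while the other resolves the remaining states. Delete the states without a tree; if the root is deleted, return a sink won by Odd. By positional determinacy, each remaining state has a computable tree.

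For each $\pi$, consider the finite game in which $\pi$ moves at the states owned by $\pi$, the opponent moves at all other states, and $\pi$ additionally wins the plays coloured $\mu$.

If $\pi$ wins from $q$, a single positional strategy wins every $q$-tree, and we turn $q$ into a sink won by $\pi$. Otherwise, a positional strategy of the opponent, completed by computable trees on the edges it avoids at owned states, is a computable $q$-tree won by $\bar\pi$.

After discarding unreachable states, the graph is trim. The two reductions cut trees at the new sinks and fill those sinks with fixed trees. ∎

All graphs are now assumed trim. We often build a tree by *following a path*. This means that at each owned node on the path, we attach to the other edge a fixed computable tree lost by the owner. Neither player can profit from leaving the path. In particular, if $q'$ is reachable from $q$, a $q'$-tree computably yields a $q$-tree with the same winner, and $P_{q'}\le P_q$.

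## 3 The complexity of loops

### 3.1 Forks simulate games

**Definition 4.** Let $H$ be a loop of $\pi$. An *escape* of $H$ is an edge leaving a state owned by $\bar\pi$ whose other edge is in $H$. The escape may itself belong to $H$.

We define levels and forks by simultaneous induction. Every loop of $\pi$ has *level* at least $0$. A *$(\pi,k)$-fork*, or $k$-fork of $\pi$, is a loop of $\pi$ of level at least $k$ together with one of its escapes. A loop of $\pi$ has level at least $k+1$ if it contains all the edges of some $(\bar\pi,k)$-fork.

Levels are finite and computable, since nested loops of different players have different tops. We will repeatedly use the following observation.

(†) A loop containing $0$-forks of both players contains both edges of some $\times$-state and both edges of some $\otimes$-state. So if it belongs to a player, it contains one of its own escapes. This applies to every loop of level at least $2$.

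A *context* is a $q$-tree in which some subtrees are replaced by holes. It *simulates* a game $G$ if its holes are labelled by leaves of $G$ and, however winners are assigned to those leaves, the context and $G$ have the same winner. Filling the holes with fixed trees then gives a $q$-tree with the same winner as $G$.

**Lemma 5.** *Let $K$ be a loop with top $q$.*

1. *If $K$ contains a $(\pi,k)$-fork, then from a $(\pi,k)$-game one can compute a context from $q$ simulating it. Its holes have state $q$ and are reached by non-empty paths in $K$.*
2. *If $K$ contains $k$-forks of both players, the same holds for $k$-balanced games.*
3. *If $K$ is a loop of $\pi$ of level at least $1$, then from a tree $T\subseteq\mathbb N^*$ one can compute a $q$-tree which $\pi$ wins exactly when $T$ is ill-founded. Winning strategies of $\pi$ uniformly compute paths through $T$.*

*Proof.* (1) By symmetry, let $\pi$ be Odd. Let $(H,e)$ be the fork and $G$ the game. Start by following a path in $K$ to the top of $H$.

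To *offer* a leaf of $G$, follow $H$ to the source of $e$, which Even owns. Through $e$, follow $K$ to a hole at $q$ labelled by that leaf. Through the other edge, continue in $H$ to its top. We proceed by induction on $k$.

For $k=0$, offer all the leaves in turn. Even loses if she declines every offer.

For $k\ge1$, the loop $H$ contains an $(\mathrm{Even},k-1)$-fork. We will substitute the resulting contexts into one another recursively. A branch through infinitely many of them stays in $H$ and meets its top infinitely often, so it is allowed and won by Odd. Consequently Even's winning region is the least fixpoint of the monotone operator defined by these contexts. This operator depends only on the games they simulate.

For $k=1$, the contexts let Odd choose a natural number. Let him spell out a strategy $\tau$ for $G$ in this way. After $n$ numbers, offer each of the first $n$ positions of $G$ that is a leaf already known to be consistent with $\tau$. Even wins exactly when every $\tau$ is consistent with a leaf she wins. Since infinite plays of $G$ are won by Odd, determinacy shows that this happens exactly when she wins $G$.

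For $k\ge2$, cut $G$ into rounds at the positions of greatest priority. Each round is an $(\mathrm{Even},k-1)$-game, which we simulate in $H$. A hole corresponding to a new round receives the context for that round. A hole corresponding to a leaf receives a path in $K$ to a hole at $q$. Even's winning region in $G$ is the least fixpoint of the same operator.

(2) Substitute the contexts for the phases into one another. A branch through infinitely many contexts would give a play with infinitely many phases. So the result is a context, and it simulates the game by well-founded induction.

(3) Use a $(\bar\pi,0)$-fork in $K$ to let $\pi$ spell out a sequence of numbers. As soon as the sequence leaves $T$, attach a tree lost by $\pi$. ∎

### 3.2 Without forks, wins have finite certificates

Let $H$ be a loop of $\pi$. We *mark* some of its states.

- The top is always marked.
- If $H$ has level $0$, so is each state owned by $\pi$ with both edges in $H$.
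- If $H$ contains no loop of $\bar\pi$, all its states are marked.

A branch of a $q$-tree which eventually stays in $H$ and meets infinitely many marks is won by $\pi$. Indeed, its loop is not coloured $\mu$, and no loop of $\bar\pi$ inside $H$ contains a mark. For marks of the second kind, this is because such a loop would give a $(\bar\pi,0)$-fork in $H$.

Call a set $N$ of non-sink states *$\pi$-thin* if no loop of $\pi$ within $N$ has an escape into $N$. Fix such a set, a tree $t$, and a node $u$ with state in $N$. The *exits* are the first nodes below $u$ with state outside $N$. For a set $X$ of exits, let $t[u,X]$ be the game from $u$ stopped at the exits, where $\pi$ wins exactly the exits in $X$.

If $H$ is a loop of $\pi$ within $N$, an *$H$-path* is a path in $t$ using only edges of $H$. The escapes along it lead to exits, which we call its *side exits*. There are two kinds of *claim* at a node $v$.

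- If $v$ is an exit, there is one claim, which is true if $v\in X$.
- If $v$ is not an exit, there is a claim $(H,v)$ for each such loop $H$ through its state. It is true if it has a *witness*: an infinite $H$-path from $v$ with infinitely many marks and all side exits in $X$.

A *certificate* is a finite subtree rooted at $u$, not extending beyond the exits, with a claim at each leaf. It keeps one child at each inner node owned by $\pi$, and all children at other inner nodes. A strategy of $\bar\pi$ is *greedy* if it moves to an exit outside $X$ whenever it can.

**Lemma 6.**

1. *The player $\pi$ wins $t[u,X]$ if and only if some certificate has only true claims. A winning strategy is obtained by following the certificate and then the witnesses.*
2. *If $H$ has level $0$, then for each $m$ there are finitely many $H$-paths from $v$ ending at their $m$-th mark. The claim $(H,v)$ is true if and only if, for every $m$, one of them has all its side exits in $X$.*
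3. *Witnesses can be computed from $t$ and the set of true claims.*
4. *A greedy strategy of $\bar\pi$ which meets no node carrying a true claim is winning.*

*Proof.* (1) The strategy described is winning. Conversely, take a winning strategy. Each of its infinite branches eventually stays in a loop $H$ of $\pi$ and meets its top infinitely often. The side exits of this tail are consistent with the strategy, so they lie in $X$. Every maximal branch therefore meets a true claim. Cut each branch at the first one. The result is finite by König's lemma.

(2) By thinness, a state owned by $\bar\pi$ has at most one edge in $H$. A $+$-node has only one child in $t$. Hence $H$-paths branch only at marks. This gives finiteness, and König's lemma gives the equivalence.

(3) Search for a non-empty $H$-path from $v$ to a marked node $v'$, with side exits in $X$ and with $(H,v')$ true. Then repeat from $v'$.

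(4) The strategy reaches no exit in $X$. An infinite play won by $\pi$ would eventually stay in a loop $H$ of $\pi$ and meet its top infinitely often. By greediness, all its side exits would be in $X$. It would then witness a claim at one of its own nodes. ∎

### 3.3 The arithmetical levels

Let $Z^\pi_0$ be the set of non-sink states. Let $Z^\pi_{n+1}$ be the set of states which can reach a loop $H$ of $\pi$ satisfying one of the following:

- (i) $n=0$;
- (ii) $n=1$ and $H$ contains a loop of $\bar\pi$;
- (iii) $H$ has an escape into $Z^{\bar\pi}_n$;
- (iv) $H$ has level at least $1$.

Below, hardness refers to computable maps into the set of $q$-trees. An upper bound refers to a formula which is correct on all $q$-trees.

**Lemma 7.** *Let $n\ge1$. If $q\in Z^\pi_n$, then "$\pi$ wins" is $\Pi^0_n$-hard on $q$-trees. Otherwise it is $\Sigma^0_n$, and winning strategies can be found by $\mathsf U_n$ when $\pi$ wins and by $\mathsf V_n$ when $\bar\pi$ wins.*

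*Proof.* We prove the statement for $n+1$, by induction on $n\ge0$.

For hardness, follow a path to $H$.

- In case (i), tour $H$ until a counterexample to the given $\Pi^0_1$ statement appears, and then attach a tree lost by $\pi$.
- In case (ii), read a binary sequence, touring the inner loop for each $0$ and all of $H$ for each $1$. Then $\pi$ wins exactly when there are infinitely many $1$s.
- In case (iii) with $n\ge1$, tour $H$ forever and attach a new tree through the escape on each tour. This expresses a countable conjunction of $\Sigma^0_n$ statements.
- Case (iv) follows from Lemma 5(3).

For the upper bounds, put $N=Z^{\bar\pi}_n\setminus Z^\pi_{n+1}$. This set is $\pi$-thin by (iii). If $n=0$, the states outside $Z^{\bar\pi}_n$ are sinks. If $n\ge1$, the induction hypothesis shows that at those states "$\pi$ wins" is $\Pi^0_n$, and that $t^{(n)}$ uniformly computes a strategy for the winner of $t$.

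So we may assume $q\in N$. All exits then have their states outside $Z^{\bar\pi}_n$. Let $X$ be the set of exits won by $\pi$.

If $n=0$, there are no loops of $\pi$ within $N$, and all claims are decidable. Suppose $n\ge1$. Those loops have level $0$, so Lemma 6(2) applies. If $n=1$, all their states are marked, so the finite sets of paths in that lemma are computable from $t$. In general these sets are computable from $t'$. In either case, the truth of a claim is $\Pi^0_n$.

By Lemma 6(1), "$\pi$ wins" is $\Sigma^0_{n+1}$. If $\pi$ wins, then $t^{(n)}$ finds a certificate, witnesses, and strategies beyond the exits.

If $\bar\pi$ wins, consider the strategies described in Lemma 6(4). They form a $\Pi^0_1(t^{(n)})$ subset of Cantor space. It is non-empty, since any winning strategy can be made greedy. So $\mathsf V_{n+1}$ finds one and extends it beyond the exits. ∎

### 3.4 The higher levels

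We now prove a converse to Lemma 5. Certificates let us remove the priorities which are not accounted for by forks.

**Proposition 8.** *From a $q$-tree $t$ one can compute a game $M(t)$ with the same winner. For any winning strategy $\sigma$ in $M(t)$, a fixed finite jump of $t\oplus\sigma$ uniformly computes a winning strategy in $t$. Moreover, for $k\ge1$:*

1. *if $\pi$ has no loop of level at least $k$, then $M(t)$ can be presented as a $(\bar\pi,k)$-game;*
2. *if no loop has level above $k$, then $M(t)$ can be presented as a $k$-balanced game;*
3. *if no loop contains $k$-forks of both players, then $M(t)$ can be presented as a $k$-balanced game with a bounded number of phases along each play.*

*Proof.* For a state $b$, let $K_b$ be the union of the loops with top $b$. Call $b$ *thick* if $K_b$ contains $0$-forks of both players. If a loop with top $b$ passes through $b'$, then $K_{b'}\subseteq K_b$. So a loop through a thick state has a thick top.

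Delete the thick states and the sinks, and split what remains into strongly connected components. No component $N$ contains $0$-forks of both players, as its top would then be thick. Fix a player $\pi_N$ for whom $N$ is thin.

**The game.** At sinks and thick nodes, $M(t)$ is played like $t$. At a node $u$ in a component $N$, a *local game* takes place. The player $\pi_N$ names a certificate, and the opponent picks one of its claims.

- If the claim is at an exit, play resumes there.
- If it is $(H,v)$ with $H$ of level $0$, the opponent names $m$. Then $\pi_N$ names an $H$-path from $v$ with $m$ marks. The opponent picks a side exit, and play resumes there.
- If it is $(H,v)$ with $H$ of positive level, a *run* begins. The player $\pi_N$ repeatedly extends an $H$-path from $v$ to a new visit of its top. After each extension, the opponent may pick a side exit and resume there. An endless run is won by $\pi_N$.

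Any other infinite play traces a branch of $t$, and is won by the winner of that branch. Such a branch meets thick states infinitely often, since each local game leaves its component.

**Transferring strategies.** Let $\sigma$ be winning for a player $\rho$. Consider a history consistent with $\sigma$ at which a local game starts. Let $R$ be the set of exits at which $\sigma$ allows this local game to end. Declare the exits in $R$ won by $\rho$ and all others lost by $\rho$. This defines $X$.

Suppose $\rho=\pi_N$. All claims in the certificate named by $\sigma$ are true. For level $0$ this follows from Lemma 6(2), and the search in Lemma 6(3) gives witnesses arithmetically. For positive level, $\sigma$ produces a witness against an opponent who never leaves the run. We obtain a winning strategy in $t[u,X]$.

Suppose instead that $\rho\ne\pi_N$. Let $Y$ be the set of claims which $\sigma$ picks against some certificate. They are all false. Otherwise $\pi_N$, playing along a witness if needed, would either defeat $\sigma$ or lead it to an exit outside $R$.

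Let $S$ be the set of nodes from which every certificate contains a claim in $Y$. Then $u\in S$, and every claim at a node of $S$ lies in $Y$. At a non-exit node of $S$ owned by $\pi_N$, both children are in $S$. At any other non-exit node of $S$, some child is in $S$. So $\rho$ can stay in $S$, leaving it only to make greedy moves. This wins $t[u,X]$ by Lemma 6(4).

In both cases the local strategy is arithmetical in $t\oplus\sigma$, at a fixed level and uniformly in the history. When it reaches an exit, that exit is in $R$. Extend the history by the first local play consistent with $\sigma$ which ends there, and continue. At thick nodes, copy $\sigma$.

A resulting play of $t$ either stays in one component, where it is won, or is traced by a play consistent with $\sigma$. So $\rho$ wins $t$. We show next that $M(t)$ is a parity game. It is therefore determined, and the two games have the same winner.

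**Counting priorities.** Label a position at a thick state $b$ not coloured $\mu$ with the player and the level of $K_b$. This level is at least $1$. Label the positions of a run with $(\pi_N,1)$. We claim:

> In every infinite play, some recurring label of the winner has a greater level than every recurring label of the loser.

This is clear for an endless run. Otherwise, let $K$ be the loop of the traced branch and $b$ its top. Then $b$ is thick, and $K_b$ is a loop of the winner.

If a thick state $b'$ labelled for the loser recurs, then $K_{b'}\subseteq K_b$. By (†), $K_{b'}$ contains one of its own escapes, so $K_b$ has greater level.

If runs for a loop $H$ of the loser recur, then some escape of $H$ lies in $K$. The top of the loop $H\cup K$ is thick, so it is not on $H$ and must be $b$. Thus $K_b$ contains a $1$-fork of the loser and has level at least $2$. This proves the claim.

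For (1), the labels of $\pi$ have level at most $k-1$, and those of $\bar\pi$ have level at most $k$. Choose $c\in\{-1,0\}$ so that $k+c$ favours $\bar\pi$. Give the label $(\rho,\ell)$ whichever of the priorities $\ell+c$ and $\ell+c+1$ favours $\rho$. Give unlabelled positions priority $1+c$. The priorities lie between $1+c$ and $k+c$, and by the claim they describe the winning condition.

For (2), start a new phase whenever a label of level $k$ belongs to a different player from the previous such label. By the claim, this happens finitely often in each play. Number each phase as in (1).

For (3), observation (†) shows that no loop has level above $k$, so (2) applies. Each strongly connected component of the whole graph lacks a $(\rho,k)$-fork for some $\rho$. By (†), no thick state of that component is labelled $(\rho,k)$. This label can therefore occur there only in a run, with $k=1$, and all side exits of that run leave the component. So a play changes phase at most twice in each component. ∎

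## 4 The degrees of ζ-expressions

We prove the results for ζ-graphs whose problem $P$ has at least one question. By Lemma 3, this condition is decidable.

### 4.1 Parallelizations

**Theorem 9.** *Either $\Pi^1_1\text{-}\mathsf{CA}\le\widehat P$, or $\widehat P$ is Weihrauch equivalent to a member of the backbone. The case and the member can be computed from the graph.*

*Proof.* Let $Z^\pi_\infty$ be the set of states which reach a loop of $\pi$ of positive level. At these states, "$\pi$ wins" is $\Sigma^1_1$-hard by Lemma 5(3). Apply Lemma 7, or Proposition 8(1) to the part of the graph reachable from $q$. For all $n\in\{1,2,\ldots,\infty\}$, we get:

- if $q\notin Z^{\mathrm{Even}}_n$, then $P_q\le\mathsf U_n$;
- if $q\notin Z^{\mathrm{Odd}}_n$, then $P_q\le\mathsf V_n$;
- if $q$ is in neither set, then $\mathsf U_n$ decides the winner of a $q$-tree.

Call a state *$n$-low* in the last case. Call a $\times$-state *$n$-mixed* if one of its edges enters $Z^{\mathrm{Even}}_n$ and the other enters $Z^{\mathrm{Odd}}_n$. Note that every state in $Z^\pi_n$ has a successor in $Z^\pi_n$.

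**Easy choices.** Suppose $N\subseteq Z^{\mathrm{Even}}_n$ and every $\times$-state in $N$ has an $n$-low successor. While in $N$, let Even move to that successor exactly when she wins from there. This partial strategy is computed by $\mathsf U_n$.

Whenever it declines the low successor, every winning strategy declines it too. So in a tree won by Even, its infinite plays within $N$ are winning, and every node at which it leaves $N$ is won by Even. It remains to find strategies at these nodes.

If each of these can be found by $\mathsf U_n$, then $\widehat P\le\mathsf U_n$, and likewise for $\mathsf V_n$. For finite $n$, this holds because $t^{(n-1)}$ lists the nodes and uniformly computes the $(n-1)$-th jumps of their subtrees. For $n=\infty$, it follows from closure under composition.

**Step A($n$).** Suppose there is an $n$-mixed state. Below one edge, put a tree which Even wins exactly when a given $\Pi^0_n$ statement holds. Below the other, put a tree which she wins exactly when it fails. Her first move decides the statement. So $\mathsf U_{n+1}\le\widehat P$. For $n=\infty$, the same argument gives $\Pi^1_1\text{-}\mathsf{CA}\le\widehat P$.

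If there is no $n$-mixed state, take $N=Z^{\mathrm{Even}}_n\cap Z^{\mathrm{Odd}}_n$. Each $\times$-state in $N$ has one successor in $N$ and one which is $n$-low. So $\widehat P\le\mathsf V_n$.

**Step B($n$).** Assume there is no $n$-mixed state, and first let $n$ be finite. If some $\times$-state has both successors in $Z^{\mathrm{Even}}_n$, then $P$ selects a true statement from two $\Pi^0_n$ statements, one of which holds. Hence $\widehat P$ separates disjoint $\Sigma^0_n$ sets, and $\mathsf V_n\le\widehat P$. Otherwise, taking $N=Z^{\mathrm{Even}}_n$ gives $\widehat P\le\mathsf U_n$.

For $n=\infty$, if the root is in $Z^{\mathrm{Even}}_\infty$, then $\mathsf V_\infty\le P$ by Lemma 5(3). Otherwise $\widehat P\le\mathsf U_\infty$.

**The limit step.** Let $W$ be the set of states which reach either a loop of positive level or a loop containing $0$-forks of both players. At such a state, Lemma 5 turns any clopen game into a tree with the same winner. In the case of positive level, this uses the fact that the winner of a clopen game is uniformly $\Delta^1_1$.

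If some $\times$-state has both successors in $W$, feed it a clopen game and its dual. In this way $\widehat P$ computes winning regions of clopen games, and hence winning strategies. So $\mathsf U_\infty\le\widehat P$.

Otherwise, let $s$ be the number of states and put $n=2s+3$. We show that $Z^\pi_n\subseteq W$. For a state outside $W$, clause (iv) is unavailable. Its membership in $Z^\pi_n$ would therefore unfold through clause (iii) into $2s+1$ loops $H_1,H_2,\ldots$ of alternating players, each reachable from an escape of the previous one.

Two of the $s+1$ loops with odd index lie in the same strongly connected component. That component then contains $0$-forks of both players, a contradiction. So there is no $n$-mixed state, and $\widehat P\le\mathsf V_n$.

**The algorithm.** Perform A($\infty$), B($\infty$), the limit step, and then B($n$), A($n-1$), B($n-1$), …, B($1$). After the first step, each step either matches the current upper bound or lowers it. If the bound reaches $\mathsf U_1$, it is exact because $P$ has a computable question. ∎

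### 4.2 Single instances

A problem $P$ may be much weaker than $\widehat P$. Nevertheless, a finite amount of advice reduces it to parallelized problems which it already contains.

**Lemma 10.** *One can compute finitely many ζ-graphs, with non-empty problems $Q_1,\ldots,Q_m$, such that $\widehat{Q_i}\le P$ for all $i$, and $P$ is computably reducible to the parallel product of the $\widehat{Q_i}$.*

*Proof.* Start the list with $\mathsf{id}$. Let $R$ be the set of states reachable from the target of an escape of a loop of Even. For each non-sink $r\in R$, we have $\widehat{P_r}\le P$: tour the loop forever, attaching a new $r$-tree through the escape on each tour. Add these $P_r$ to the list. If the root is a sink or lies in $R$, we are done.

Otherwise, let $N$ be the set of non-sink states outside $R$. It is Even-thin. Given a question $t$, let $X$ be the set of exits won by Even, and take as advice a certificate with true claims.

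Its exit claims are handled by the $P_r$. For a claim $(H,v)$, we need a witness and strategies at its side exits. If no $\times$-state has both edges in $H$, the witness is unique and computable from $t$, and the $\widehat{P_r}$ handle the side exits.

For each remaining loop $H$ of Even within $N$, let $F$ be the sum of $\mathbf I$, $1$ and the targets of the escapes of $H$. Extend the graph by new states, placed above the old ones, according to the expression
$$E_H=\begin{cases}
\zeta X.\ F\otimes\widetilde X&\text{if $H$ has positive level},\\
\zeta X.\,\nu Y.\ Y+F\otimes(X\times X)&\text{if $H$ has level $0$ and contains a loop of Odd},\\
\zeta X.\ F\otimes(X\times X)&\text{otherwise.}
\end{cases}$$
Add its problem $Q_H$ to the list.

A question of $Q_H$ is a tree whose nodes are labelled by $F$-trees. It is countably branching in the first case and binary in the other two. In the second case, each node appears after a delay, which may be infinite. An answer is an infinite branch together with a winning strategy for each label on it. We check three properties.

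**$Q_H$ handles the claim.** Take as nodes the finite $H$-paths from $v$ which end at a mark, with the empty path as root. Extending a path to its next mark creates finitely many side exits. Use their subtrees as the labels on a finite chain of nodes. Use the label $\mathbf I$ where no label is needed, and block unused children with the label $1$.

In the first case, the extensions can be enumerated. In the second, there are at most two, and we use the delay to search for each. In the third, all states are marked, so no search is needed. Answers give the required witness and strategies.

**$Q_H$ is parallelizable.** Fix a schedule which lists every natural number infinitely often. Given trees $T_0,T_1,\ldots$, form the tree whose branches advance, at each step, in the scheduled $T_i$, starting with its root. Each node copies the label and the delay of the node just entered. An answer for this tree consists of answers for all the $T_i$.

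**$Q_H\le P$.** Build a tree along $H$, passing through its top once for each node of the question.

- Attach the label of the node through the appropriate escape. Skip the label $\mathbf I$, and for the label $1$ stop with a tree lost by Even.
- Implement countable branching with an $(\mathrm{Odd},0)$-fork in $H$, and binary branching with a $\times$-state having both edges in $H$.
- Implement delays by touring a loop of Odd in $H$.

A winning strategy must pass through infinitely many nodes and win all their labels. ∎

**Theorem 11.** *Either $\Pi^1_1\text{-}\mathsf{CA}\le P$, or there is a member $D$ of the backbone with $D\le P\le_cD$. The case and the member can be computed from the graph.*

*Proof.* Apply Theorem 9 to each $Q_i$ from Lemma 10. If some $\widehat{Q_i}$ lies above $\Pi^1_1\text{-}\mathsf{CA}$, so does $P$. Otherwise let $D$ be the greatest of the $\widehat{Q_i}$. It is parallelizable, so their product reduces to it. ∎

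**Corollary 12.** *For $n,k\ge2$, Ramsey's theorem $\mathsf{RT}^n_k$ is not computably equivalent, and hence not Weihrauch equivalent, to any $P_E$. The problem $\mathsf{WF}$ is not Weihrauch equivalent to any $P_E$.*

*Proof.* By Theorem 11, every $P_E$ is $\le_c$-comparable with $\mathsf U_n$.

Some computable $2$-colouring of $n$-tuples has no infinite $\Sigma^0_n$ homogeneous set [9]. So $\mathsf{RT}^n_k\not\le_c\mathsf U_n$. Every computable $k$-colouring of $n$-tuples has an infinite homogeneous set $A$ with $A''\le_T\emptyset^{(n)}$ [5]. Such a set does not compute $\emptyset^{(n-1)}$, so $\mathsf U_n\not\le_c\mathsf{RT}^n_k$.

If $P_E\equiv\mathsf{WF}$, then $\widehat{P_E}\not\le\mathsf U_\infty$, so the root lies in $Z^{\mathrm{Even}}_\infty$. This gives $\mathsf V_\infty\le\mathsf{WF}$, which is impossible because the answers to $\mathsf{WF}$ are single bits. ∎

### 4.3 They form a chain

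**Theorem 13.** *For every closed ζ-expression $E$, the problem $P_E$ is ω-equivalent to exactly one member of (1). This member can be computed from $E$, and every member occurs. In particular, $\le_\omega$ is decidable on closed ζ-expressions.*

*Proof.* A problem without questions is ω-equivalent to $\mathsf{id}$. By Lemma 10, it is enough to classify the problems $\widehat P$, since we can then take the greatest of finitely many. Uniqueness follows from Lemma 1.

For upper bounds, note that a sequence of games $M(t)$ becomes a single game if Odd first chooses an index. The jumps needed in Proposition 8 are available in all the ideals considered below.

Let $k\ge1$ be least such that no loop contains $k$-forks of both players. By Proposition 8(3) and Lemma 1(2), we have $\widehat P\le_\omega J_k$.

If $k=1$, Theorem 9 shows that $\widehat P$ is ω-equivalent to $\Pi^1_1\text{-}\mathsf{CA}$ or to a member of the backbone. This suffices, since $\mathsf U_n$ and $\mathsf V_n$ are ω-equivalent to $\lim$ for $2\le n<\infty$.

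Now let $k\ge2$, and let $\mathcal M$ be an ideal closed under $\widehat P$. In each of the following cases, (†) gives a $\times$-state with both edges in the relevant loop. By Lemma 5, we can simulate a game below each edge. So $P$ selects a game won by Even from any two games of the relevant kind, provided she wins one of them.

**Even has a loop of level $k$.** We can select between $(\mathrm{Even},k)$-games, so $\mathcal M$ separates disjoint $\Gamma_k(x)$ sets for $x\in\mathcal M$. Lemma 1(4) and the bound above give $\widehat P\equiv_\omega\mathsf E_k$.

**Only Odd has a loop of level $k$.** We can select between $(\mathrm{Odd},k)$-games, so $\Delta_k(x)\subseteq\mathcal M$ for $x\in\mathcal M$. Lemma 1(1) and Proposition 8(1) give $\widehat P\equiv_\omega\mathsf O_k$.

**Neither has a loop of level $k$.** By minimality of $k$, some loop contains $(k-1)$-forks of both players. We can select between a $(k-1)$-balanced game and its dual, so $\mathcal M$ contains the winning regions of its games of this kind. Lemma 1(3) and Proposition 8(2) give $\widehat P\equiv_\omega\mathsf B_{k-1}$.

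All these tests are decidable, since there are finitely many loops.

It remains to realize the upper part of (1). Put
$$A^\pi_k(Z)=\gamma_kX_k.\cdots\gamma_1X_1.\ \widehat{\widetilde S},\qquad S=X_1+\cdots+X_k+Z+\mathbf I+1,$$
where the binders alternate between $\nu$ and $\zeta$, and $\gamma_k=\zeta$ exactly when $\pi$ is Even. Up to dummy moves, the trees of $A^\pi_k(1)$ are the $(\pi,k)$-games. Similarly, those of $\mu Z.\,A^{\mathrm{Even}}_k(Z)+A^{\mathrm{Odd}}_k(Z)$ are the $k$-balanced games. ∎

## 5 Comparing game tree languages

The arguments so far rely on the freedom to fill different subtrees independently. A regular language can correlate them, and this changes the picture.

Following [15], a game tree is a binary tree whose nodes carry an owner and a priority, or are marked as absent. A player who cannot move loses. A regular language $L$ of such trees defines the problem $P_L$ of finding a winning strategy for Even in a given $t\in L$. We use Rabin's theorem that regularity and monadic second-order definability coincide effectively [16].

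**Theorem 14.** *The relation $P_L\le P_M$, for languages given by automata, is $\Pi^1_2$-complete. Hardness holds for one fixed $M$, using only trees which are won by Even and have priority $0$ throughout.*

Since $P\le Q$ exactly when $P+Q\equiv Q$, Weihrauch equivalence is also $\Pi^1_2$-complete.

### 5.1 Reductions which must be homomorphisms

Fix $m$ and a decidable set of vertices. Give each vertex $v$ a computable *weight* $c(v)$ with $3m<c(v)\le4m$. Consider a family $G=(G_x)_{x\in D}$ of graphs on these vertices, where $D$ is a subset of Cantor space. We assume that adjacency is uniformly decidable from $x$, that adjacent vertices have different weights, and that each $G_x$ has an edge.

Add a dummy vertex $z_c$ of weight $c$ for each $c$ with $4m<c<6m$. Each edge $\{u,v\}$ determines a *face* $\{u,v,z_{12m-c(u)-c(v)}\}$. Every face has total weight $12m$.

A *pin* assigns to a vertex $v$ a bit string of length $c(v)$. A question of the problem $\mathsf{Pin}(G)$ consists of some $x\in D$ and an enumeration, with pauses, of pins on distinct vertices of one face of $G_x$. An answer assigns to every vertex $v$ a string of length $c(v)$, in agreement with the pins. If the pinned vertices have total weight $w$, the answers form a compact set of measure $2^{-w}$.

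**Lemma 15.** *If $\mathsf{Pin}(G)\le\mathsf{Pin}(G')$, then for every $x\in D$ there are $x'\in D'$ and a weight-preserving homomorphism $f$ from the non-isolated part of $G_x$ to $G'_{x'}$. Conversely, a reduction exists if $x'$ and a weight-preserving homomorphism $G_x\to G'_{x'}$ can be computed from $x$.*

*Proof.* For the converse, extend $f$ by the identity on dummy vertices. Copy pins along $f$, and send an answer $y$ to $y\circ f$.

Now let $(\varphi,\psi)$ be a reduction. Write $A(i)$ for the set of answers to $\varphi(i)$. Suppose the pins of the question $i$ lie in the face $e$. The question $\varphi(i)$ has finitely many pins and $A(i)$ is compact. So for every question $j$ sufficiently close to $i$,
$$A(j)\subseteq A(i),\qquad \psi(j,y)|_e=\psi(i,y)|_e\quad\text{for all }y\in A(j).$$
We obtain such questions $j$ by adding pins sufficiently late.

If $i$ pins a total weight $w$, there are $2^{12m-w}$ ways to pin the rest of $e$. Adding these late gives pairwise disjoint subsets of $A(i)$, each of measure at least $2^{-12m}$. Therefore
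$$A(i)\text{ has measure at least }2^{-w}.\tag{3}$$

Let $i$ have parameter $x$ and no pins. By (3), $\varphi(i)$ has no pins. Let $x'$ be its parameter, and put $g_v(y)=\psi(i,y)(v)$.

Take a vertex $v$ in some face. Pinning $v$ late to a string $a$ gives a set of answers contained in $g_v^{-1}(a)$. These $2^{c(v)}$ sets are disjoint, and by (3) each has measure at least $2^{-c(v)}$. So each has exactly that measure.

Any two vertices together weigh more than $6m$. Hence each of these sets is given by a single pin, on a vertex of weight $c(v)$. Pins on different vertices are compatible, so disjointness forces this to be the same vertex $f(v)$ for all $a$. Thus $g_v(y)$ is a bijective function of $y(f(v))$.

Finally, pin a whole face $e$ late. On the resulting answers, $g_v$ is constant for every $v\in e$. So all three vertices of $f(e)$ are pinned, and they form a face for the new parameter. That parameter can be made arbitrarily close to $x'$, so $f(e)$ is a face of $G'_{x'}$. Since $f$ preserves weights, it maps edges to edges. ∎

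### 5.2 Proof of Theorem 14

**The upper bound.** Membership in a regular tree language is uniformly $\Delta^1_2$, and being a winning strategy is $\Pi^1_1$. So the assertion that two given programs form a reduction is $\Pi^1_2$. This class is closed under number quantifiers.

**A normal form.** Call $K\subseteq2^*$ *avoidable* if some binary sequence with infinitely many $1$s has no prefix in $K$. Every $\Pi^1_2$ sentence can effectively be put in the form
$$\forall z\in2^{\mathbb N}.\ K_z\text{ is avoidable},\tag{4}$$
where $K_z$ is uniformly decidable from $z$.

Fix a non-deterministic one-tape machine which behaves as follows when started on an index for $z\mapsto K_z$. It runs forever, guesses all the bits of some $z$, and announces exactly the members of $K_z$. To announce $\tau$, it enters a configuration which begins with a special state, followed by $\tau$ and an end marker.

Let $D$ be the set of words $\triangleright c_0\#c_1\#\cdots$ in which every $c_i$ is a well-formed finite configuration and $c_0$ is the initial configuration for (4). This set is ω-regular. Let $D'$ be the set of avoidable sets $K$.

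**A pushdown automaton with an oracle.** For $K\in D'$, define an automaton $\mathcal A_K$ which reads one letter per transition. It can read $\triangleright$ only in its initial configuration. At the start of each block $c_i$, it chooses one of two modes.

- In the first mode it reads the block and then chooses again. If the block announces $\tau$, it pushes $\tau$ onto the empty stack. At the end marker it empties the stack, by a transition which is available only if the stack content lies in $K$.
- In the second mode it verifies that $c_{i+1}$ is not a successor of $c_i$. This is a context-free condition on two blocks, so Greibach normal form lets it be checked without silent transitions. On success it enters a state which reads everything. Otherwise it blocks by the second $\#$.

Suppose (4) holds. From $w\in D$, compute $z$ by reading off the guessed bits for as long as $w$ is a correct computation, and padding with zeros after an error. Then $K=K_z$ is avoidable. We can also compute an infinite run of $\mathcal A_K$ on $w$: look two blocks ahead, and use the first mode until the first incorrect pair appears.

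Conversely, suppose that every $w\in D$ has an infinite run in some $\mathcal A_K$ with $K\in D'$. Take for $w$ the correct computation guessing $z$. The run must always use the first mode, so $K_z\subseteq K$. Hence (4) holds.

**The graphs.** Let $\Sigma$ be the input alphabet and $m=3|\Sigma|$. Identify $\mathbb Z/3\times\Sigma$ with the weights $3m+1,\ldots,4m$.

The graph $G_w$ has vertices $(i,a)\in\mathbb N\times\Sigma$, of weight $(i\bmod3,a)$. Its edges join $(i,w_i)$ to $(i+1,w_{i+1})$.

The graph $G'_K$ has vertices $(\gamma,j,a)$, of weight $(j,a)$, where $\gamma$ is a pushdown configuration. It joins $(\gamma,j,a)$ to $(\gamma',j+1,a')$ whenever $\mathcal A_K$ can move from $\gamma$ to $\gamma'$ reading $a$.

The residues modulo $3$ determine the orientation of each edge. So the weight-preserving homomorphisms from the ray in $G_w$ to $G'_K$ are exactly the infinite runs of $\mathcal A_K$ on $w$. A run $(\gamma_i)$ gives the total homomorphism $(i,a)\mapsto(\gamma_i,i\bmod3,a)$. By Lemma 15, (4) holds if and only if $\mathsf{Pin}(G)\le\mathsf{Pin}(G')$.

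**The languages.** We present both problems by game trees with priority $0$ throughout. Odd first moves through a fixed skeleton, which is a ray for $G$ and the tree of stack contents for $G'$. Each node of the skeleton accounts for finitely many vertices, and the dummy vertices sit at the root. The parameter $w$ or $K$ is recorded in the owners of auxiliary nodes with a single successor.

For each vertex $v$, Odd may enter a gadget in which Even chooses one of $2^{c(v)}$ rays. A ray is either infinite or cut off at a node where Even loses. In each gadget, we require that either no ray is cut or all but one are cut. The latter represents a pin. We also require that the pinned vertices lie in a face and that the parameter lies in $D$ or $D'$.

Finite branching is coded by binary branching. All the requirements are then monadic second-order, and so define regular languages $L$ and $M$. The language $M$ does not depend on (4).

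Pins can be enumerated from a tree. Conversely, a pin enumerated at time $s$ is implemented by cutting rays at depth $s$. Winning strategies correspond computably to assignments agreeing with the pins. Hence $P_L\equiv\mathsf{Pin}(G)$ and $P_M\equiv\mathsf{Pin}(G')$. ∎

## References

1. V. Brattka, M. de Brecht and A. Pauly. Closed choice and a uniform low basis theorem. *Ann. Pure Appl. Logic* 163, 2012.
2. V. Brattka, G. Gherardi and A. Pauly. Weihrauch complexity in computable analysis. In *Handbook of Computability and Complexity in Analysis*, Springer, 2021.
3. J. Bradfield. Fixpoints, games and the difference hierarchy. *RAIRO Theor. Inform. Appl.* 37, 2003.
4. J. Burgess. Classical hierarchies from a modern standpoint, parts I and II. *Fund. Math.* 115, 1983.
5. P. Cholak, C. Jockusch and T. Slaman. On the strength of Ramsey's theorem for pairs. *J. Symb. Log.* 66, 2001.
6. A. Facchini, F. Murlak and M. Skrzypczak. Index problems for game automata. *ACM Trans. Comput. Log.* 17(4), 2016.
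7. O. Finkel. Highly undecidable problems for infinite computations. *RAIRO Theor. Inform. Appl.* 43, 2009.
8. D. Hirschfeldt and C. Jockusch. On notions of computability-theoretic reduction between $\Pi^1_2$ principles. *J. Math. Log.* 16, 2016.
9. C. Jockusch. Ramsey's theorem and recursion theory. *J. Symb. Log.* 37, 1972.
10. T. Kihara, A. Marcone and A. Pauly. Searching for an analogue of $\mathrm{ATR}_0$ in the Weihrauch lattice. *J. Symb. Log.* 85, 2020.
11. S. Le Roux and A. Pauly. Weihrauch degrees of finding equilibria in sequential games. In *CiE*, 2015.
12. Y. Moschovakis. *Elementary Induction on Abstract Structures*. North-Holland, 1974.
13. F. Murlak. The Wadge hierarchy of deterministic tree languages. *Log. Methods Comput. Sci.* 4(4), 2008.
14. D. Niwiński and I. Walukiewicz. A gap property of deterministic tree languages. *Theor. Comput. Sci.* 303, 2003.
15. C. Pradic and I. Price. Problems with fixpoints of polynomials of polynomials. arXiv:2601.15420, 2026.
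16. M. Rabin. Decidability of second-order theories and automata on infinite trees. *Trans. Amer. Math. Soc.* 141, 1969.
17. S. Simpson. *Subsystems of Second Order Arithmetic*. Second edition, Cambridge University Press, 2009.

## A Supplementary material for Section 2

### A.1 Two classical tools

**Substitution.** In a game computed from an oracle $y$, let Even supply the oracle's answers, and let Odd stop the play to challenge one of them. Steps of the computation receive the least priority. A challenge is settled by a game expressing the claimed answer. This preserves the winner.

Consequently, if $y\in\Delta_k(x)$, then $\Gamma_k(x\oplus y)=\Gamma_k(x)$, uniformly in the indices. We also have $J_k(x)\in\Delta_{k+1}(x)$, while $J_k(x)\notin\Delta_k(x)$ by diagonalization.

**Stage comparison [12].** In an $(\mathrm{Odd},k)$-game $G$, a *round* lasts until a leaf or the next position of greatest priority. It is an $(\mathrm{Even},k-1)$-game if $k\ge2$, and a single move if $k=1$.

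Let $\Phi(X)$ be the set of positions from which Even wins one round, if reaching a new round counts as a win exactly on $X$. Her winning region is the least fixpoint of $\Phi$. Let $|u|$ be the stage at which $u$ enters it, or $\infty$ if it never does.

Write $u\prec v$ for $|u|<|v|$, and $u\preceq v$ for $|u|\le|v|$ with $|u|<\infty$. These relations satisfy
$$u\preceq v\iff u\in\Phi(\{u'\mid u'\prec v\}),$$
$$u\prec v\iff |u|<\infty\ \text{ and }\ v\notin\Phi(\{v'\mid u\not\preceq v'\}).$$
By induction on $|u|$, they are the least solution. They are therefore expressed by a game which alternates rounds of $G$ with dual rounds, and which Even loses if there are infinitely many rounds. Both kinds of round fit into the priorities of $G$. So $\prec$ and $\preceq$ lie in $\Gamma_k(G)$.

### A.2 Proof of Lemma 1

For the forward directions of (1) and (3), let Odd choose an index and let Even choose between two games expressing opposite answers. Her strategy computes the required set. The same construction shows that closure under $\mathsf E_k$ gives the separation property in (4).

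**Items (1) and (2).** We prove the converse of (1), together with (2), by induction on $k$.

Suppose $\mathcal M$ is closed under $\Delta_k$-definability, and Even wins the $(\mathrm{Odd},k)$-game $G\in\mathcal M$ from its root $r$. By stage comparison, the set $\{v\mid |v|\le|r|\}$ and the relation $|u|<|v|\le|r|$ lie in $\Delta_k(G)$.

From each such $v$, Even wins the round with target $\{u\mid |u|<|v|\}$. Strategies for all these rounds together exist in $\mathcal M$. For $k=1$ they are found by search. For $k\ge2$ they exist by the induction hypothesis, since $\mathcal M$ is closed under $J_{k-1}$. Their concatenation is winning because the stages decrease. This proves (1).

Now suppose $\mathcal M$ is closed under $J_k$. By (1), it is closed under $\mathsf O_k$. It also contains the winning region of any $(\mathrm{Even},k)$-game in $\mathcal M$. The rounds of this game, with that region as target, are $(\mathrm{Odd},k)$-games. Concatenating strategies for them gives a winning strategy, since infinitely many rounds now favour Even. So $\mathcal M$ is closed under $\mathsf E_k$.

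In the same way, $\mathcal M$ solves any of its $k$-balanced games whose winning region it contains, by concatenating strategies for the phases. If the number of phases is bounded, finitely many applications of $J_k$ compute that region. This proves (2).

**Item (3).** An ideal containing these winning regions is closed under $J_k$, so the preceding paragraph applies.

**Item (4).** It remains to derive closure under $J_k$ from separation. Separation gives closure under $\Delta_k$-definability, and hence under hyperjump, since $k\ge2$.

Let $x\in\mathcal M$ and $A=J_k(x)$. Join the games defining $A$ into one game, and let $|n|$ be the stage of the root of the $n$-th. Write $m\sqsubset n$ if $m\in A$ and $(|m|,m)$ precedes $(|n|,n)$ lexicographically. This relation and its converse are disjoint and lie in $\Gamma_k(x)$. Choose an irreflexive relation $R\in\mathcal M$ which contains the first and is disjoint from the second.

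If $n\in A$, its $R$-predecessors are exactly its $\sqsubset$-predecessors. So $A$ is contained in the well-founded part $F$ of $R$, which belongs to $\mathcal M$. If $A\ne F$, take an $R$-minimal $n\in F\setminus A$. Its set of $R$-predecessors is exactly $A$. In both cases $A\in\mathcal M$.

**Strictness.** A $k$-balanced game can be presented both as an $(\mathrm{Odd},k+1)$-game and as an $(\mathrm{Even},k+1)$-game. The items above therefore give
$$J_k\le_\omega\mathsf B_k\le_\omega\mathsf O_{k+1}\le_\omega J_{k+1}\equiv_\omega\mathsf E_{k+1}.$$
We separate the three inequalities in turn.

The ideal generated by the finite iterates $J_k^n(\emptyset)$ is closed under $J_k$ and omits their join. By substitution, that join is defined by a computable sequence of $k$-balanced games. So this ideal is not closed under $\mathsf B_k$.

Let $T(x)$ be the set of indices of $x$-computable $k$-balanced games won by Even. It computes $J_k(x)$. Being such a game is a $\Pi^1_1(x)$ property of the index, so $T(x)\in\Delta_{k+1}(x)$ uniformly. The ideal generated by the $T^n(\emptyset)$ is closed under $\mathsf B_k$ by (3). It omits their join, which lies in $\Delta_{k+1}(\emptyset)$ by substitution. So it is not closed under $\mathsf O_{k+1}$.

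Finally, $\Delta_{k+1}(\emptyset)$ is an ideal closed under $\mathsf O_{k+1}$ which omits $J_{k+1}(\emptyset)$. ∎
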